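\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\AT}{AT}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\qed}{\hfill\rule{0.5em}{0.8em}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\qed\par\medskip}
\newcommand{\x}{\mathtt{x}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{{\large\bf The number of list colourings of a planar graph}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper proves that a planar graph with $n\ge 3$ vertices has at least $60\cdot 3^{(n-3)/2}$ colourings from any lists of size $5$, and at least as many $\mathbb{Z}_5$-colourings. This improves the bound $5^{n/4}$ of Bosek, Grytczuk, Gutowski, Serra and Zaj\k{a}c [Graph polynomials and group coloring of graphs, {\em European Journal of Combinatorics} 102 (2022), 103505]. The base of the exponential rises from $1.495\ldots$ to $1.732\ldots$. It cannot exceed $2$, and we do not decide whether $2$ is attained. For planar graphs of girth at least $5$ and lists of size $3$, we obtain more than $2^{n/3}$ colourings.
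\end{abstract}

\section{Introduction}

The subject of this paper is how many list colourings a planar graph must have. All graphs are finite and simple. Suppose that each vertex $v$ of a graph $G$ is given a set $L(v)$ of $k$ colours. We call $L$ a \emph{$k$-list assignment}, and a proper colouring $\phi$ with $\phi(v)\in L(v)$ for all $v$ an \emph{$L$-colouring}.

Birkhoff and Lewis \cite{BL} proved that a planar graph with $n\ge3$ vertices has at least $60\cdot2^{n-3}$ proper $5$-colourings. Equality holds for the triangulations obtained from a triangle by repeatedly inserting vertices of degree $3$. Thomassen \cite{T94} proved that a planar graph has an $L$-colouring for every $5$-list assignment $L$, and in \cite{T07} he began the study of the number of these colourings. The natural goal is a list version of the Birkhoff--Lewis theorem.

\begin{question}\label{q1}
Does every planar graph with $n\ge3$ vertices have at least $60\cdot2^{n-3}$ $L$-colourings for every $5$-list assignment $L$?
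\end{question}

There is a parallel problem for group colourings. Let $\F$ be a field. A \emph{shift} of $G$ assigns to each ordered pair $(u,v)$ of adjacent vertices an element $s(u,v)\in\F$, with $s(v,u)=-s(u,v)$. If the lists of $L$ are subsets of $\F$, then an \emph{$(L,s)$-colouring} is a mapping $\phi$ with $\phi(v)\in L(v)$ for each vertex $v$ and $\phi(v)-\phi(u)\ne s(u,v)$ for each edge $uv$. Taking $\F=\mathbb{R}$ and $s=0$ gives list colourings. Taking $L(v)=\F=\mathbb{Z}_5$ for all $v$ gives the \emph{$\mathbb{Z}_5$-colourings} of $G$ with respect to $s$.

\begin{question}\label{q2}
How many $\mathbb{Z}_5$-colourings must a planar graph with $n$ vertices have, whatever the shift?
\end{question}

The first exponential bound for Question \ref{q1} was $2^{n/9}$, due to Thomassen \cite{T07}. Langhede and Thomassen \cite{LT} obtained the same bound for Question \ref{q2}. Bosek, Grytczuk, Gutowski, Serra and Zaj\k{a}c \cite{BGGSZ} improved both to $5^{n/4}$, and extended the result to $K_5$-minor-free graphs. To our knowledge this is the best bound so far for either question. We improve it, but we do not settle either question.

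Like \cite{BGGSZ}, we use the \emph{graph polynomial}
$$P_G(\x)=\prod_{uv\in E(G),\ u<v}(x_v-x_u),$$
where $<$ is a linear order of the vertices. For a polynomial $P$ and a vector $\eta$ of integers, let $c_{P,\eta}$ be the coefficient of $\x^\eta=\prod_v x_v^{\eta(v)}$ in $P$; it is $0$ if $\eta$ has a negative entry. The monomial $\x^\eta$ is \emph{non-vanishing} if $c_{P,\eta}\neq0$, and \emph{$k$-small} if all its exponents are less than $k$. The \emph{Alon--Tarsi number} $\AT(G)$ is the least $k$ for which the real polynomial $P_G$ has a $k$-small non-vanishing monomial. Such a monomial guarantees an $L$-colouring for every $k$-list assignment \cite{AT}. Zhu \cite{Zhu} proved that $\AT(G)\le5$ for planar $G$.

The bound of \cite{BGGSZ} combines Zhu's theorem with a theorem of Alon and F\"uredi \cite{AF}. It can be understood as follows. An extreme $5$-small monomial $\x^\eta$ of $P_G$ guarantees $\prod_v(5-\eta(v))$ colourings. In a triangulation the exponents average about $3$. The product is smallest, about $5^{n/4}$, when a quarter of the exponents are $0$ and the others are $4$. To do better one has to rule out small exponents.

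Our starting point is an idea of Grytczuk and Zhu \cite{GZ}. In proving that a planar graph has a matching $M$ with $\AT(G-M)\le4$, they use the following alternative: either the expected monomial survives, or the cancellation reveals another non-vanishing monomial, in which a unit of exponent has moved to a nearby vertex. They use the new monomial to choose an edge of $M$. Here we move exponents, along edges and around triangles, until no further move is possible. In the resulting monomial all but two exponents are at least $2$.

In this paper we prove in this way that a planar graph has at least $60\cdot3^{(n-3)/2}$ colourings, in the setting of both questions.

\section{The main result}

Throughout, $\F$ is an arbitrary field, and all lists, shifts and coefficients are taken from $\F$.

\begin{theorem}\label{main}
Assume $G$ is a planar graph with $n\ge3$ vertices, $L$ is a $5$-list assignment and $s$ is a shift. Then $G$ has at least $60\cdot3^{(n-3)/2}$ $(L,s)$-colourings.
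\end{theorem}

Adding edges, with arbitrary shifts, creates no new colourings, so we may assume that $G$ is a triangulation. Its outer triangle has at least $5\cdot4\cdot3$ colourings. Hence it suffices to prove the following statement.

\begin{theorem}\label{ext}
Assume $G$ is a plane triangulation with $n$ vertices and outer triangle $T$, $L$ is a $5$-list assignment and $s$ is a shift. Then each $(L,s)$-colouring of $T$ extends to at least $3^{(n-3)/2}$ $(L,s)$-colourings of $G$.
\end{theorem}

We need some notation. We write $\one_U$ for the indicator vector of a vertex set $U$, $\one_v$ for $\one_{\{v\}}$, $|\eta|$ for $\sum_v\eta(v)$, and $c_{G,\eta}$ for $c_{P_G,\eta}$. Changing the order of the vertices changes $P_G$ only by a sign.

\begin{definition}
Assume the variables are linearly ordered. We write $\eta\prec\eta'$ if $\eta$ is smaller than $\eta'$ at the first variable where they differ. If $P$ has a $k$-small non-vanishing monomial, then the least one with respect to $\prec$ is the \emph{$k$-minimum monomial} of $P$.
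\end{definition}

Note that $\eta\prec\eta'$ implies $\eta+\gamma\prec\eta'+\gamma$. So the least non-vanishing monomial of a product of two non-zero polynomials is the product of their least non-vanishing monomials.

The proof uses three lemmas. The first is a form of the well-known footprint bound (see \cite{AF,GH}).

\begin{lemma}\label{count}
Assume $f$ is a polynomial of degree $m$, $P$ is its homogeneous part of degree $m$, and $\x^\eta$ is the $k$-minimum monomial of $P$. If each $L(v)\subseteq\F$ has $k$ elements, then $f$ is non-zero at no fewer than $\prod_v(k-\eta(v))$ points of the grid $\prod_vL(v)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of non-negative integer vectors $\gamma$ such that $\x^{\gamma+\eta}$ is $k$-small. Then $|\Gamma|=\prod_v(k-\eta(v))$. For $\gamma\in\Gamma$, let $r_\gamma$ be the remainder of $\x^\gamma f$ modulo the polynomials $\prod_{a\in L(v)}(x_v-a)$. All monomials of $r_\gamma$ are $k$-small, and $r_\gamma$ agrees with $\x^\gamma f$ on the grid. Each reduction step replaces $x_v^k$ by terms of lower degree. Thus $\deg r_\gamma\le m+|\gamma|$, and a $k$-small monomial of degree $m+|\gamma|$ has the same coefficient in $r_\gamma$ as in $\x^\gamma P$.

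Consider a non-trivial combination $\sum_\gamma a_\gamma r_\gamma$. Among the $\gamma$ with $a_\gamma\ne0$, take those with $|\gamma|$ largest, and let $\delta$ be the least of them with respect to $\prec$. We compute the coefficient of $\x^{\delta+\eta}$. Terms with $|\gamma|<|\delta|$ contribute nothing. A term with $|\gamma|=|\delta|$ contributes $a_\gamma c_{P,\delta+\eta-\gamma}$. If $\delta\prec\gamma$, then $\delta+\eta-\gamma$ precedes $\eta$ and has all entries less than $k$, so this contribution is $0$. Hence the coefficient is $a_\delta c_{P,\eta}\ne0$, and the polynomials $r_\gamma$ are linearly independent.

A non-zero polynomial whose monomials are all $k$-small does not vanish on the whole grid. So the $r_\gamma$ are also linearly independent as functions on the grid. They all vanish wherever $f$ does, and therefore $f$ is non-zero at no fewer than $|\Gamma|$ points.
\end{proof}

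The second lemma is the exchange step. It says that if a $k$-small non-vanishing monomial has too small an exponent at the last vertex of an edge or a triangle, then it can be replaced by an earlier one.

\begin{lemma}\label{exchange}
Assume $k\ge3$, $c\in\{1,2\}$, and $y_0<\cdots<y_c$ are some of the variables. If $P$ is divisible by $\Delta=\prod_{i<j}(y_j-y_i)$ and has a $k$-small non-vanishing monomial, then the exponent of $y_c$ in the $k$-minimum monomial of $P$ is at least $c$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal generated by the $k$th powers of all the variables. Polynomials that are congruent modulo $I$ have the same coefficients at all $k$-small monomials.

For $0\le i\le c$, let $h_i$ be the sum of all monomials of degree $k-i$ in $y_0,\ldots,y_i$. Then $h_0=y_0^k$,
$$(y_1-y_0)\,h_1=y_1^k-y_0^k,$$
and, when $c=2$,
$$\Delta\, h_2=y_0^k(y_2-y_1)-y_1^k(y_2-y_0)+y_2^k(y_1-y_0).$$
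The last identity follows from $(y_2-y_1)h_2=h_1(y_0,y_2)-h_1(y_0,y_1)$ on multiplying by $(y_1-y_0)(y_2-y_0)$. Hence $\Delta h_i\in I$ for each $i$.

Write $P=\Delta R$. The polynomial $h_i$ is monic of degree $k-i$ in $y_i$, and it does not involve $y_j$ for $j>i$. Replace $R$ in turn by its remainders on division by $h_c,\ldots,h_0$, viewing $h_i$ as a polynomial in $y_i$. Then delete all terms in which a variable other than $y_0,\ldots,y_c$ has exponent at least $k$. We obtain a polynomial $R'$ with $P\equiv\Delta R'\pmod I$. It has degree less than $k-i$ in $y_i$, and degree less than $k$ in every other variable.

As $P\notin I$, we have $R'\ne0$. Let $\mu$ be the least non-vanishing monomial of $R'$. The least non-vanishing monomial of $\Delta$ is $\prod_iy_i^i$, so that of $\Delta R'$ is $\mu\prod_iy_i^i$. By the degree bounds on $R'$, this monomial is $k$-small. It is therefore the $k$-minimum monomial of $\Delta R'$, and hence of $P$.
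\end{proof}

The third lemma was proved by Zhu \cite{Zhu} for $\F=\mathbb{R}$; for other fields see \cite{BGGSZ}. We include a proof, which follows \cite{GZ} and shows the alternative described in the introduction. A \emph{near-triangulation} is a $2$-connected plane graph whose inner faces are triangles.

\begin{lemma}\label{nice}
Assume $G$ is a near-triangulation and $e=v_1v_2$ is an edge of its boundary cycle. Then $P_{G-e}$ has a non-vanishing monomial $\x^\eta$ such that $\eta(v_1)=\eta(v_2)=0$, $\eta(v)\le2$ for each boundary vertex $v$, and $\eta(v)\le4$ for each interior vertex $v$.
\end{lemma}

\begin{proof}
Call such an exponent $\eta$ \emph{nice} for $(G,e)$. We use induction on the number of vertices. If $G$ is a triangle $v_1v_2v_3$, then $2\cdot\one_{v_3}$ is nice.

\bigskip
\noindent{\bf Case 1 (The boundary cycle has a chord $e'$.)}
The chord splits $G$ into near-triangulations $G_1$ and $G_2$, with $e$ in $G_1$. Let $\eta_1$ be nice for $(G_1,e)$ and let $\eta_2$ be nice for $(G_2,e')$. We have $P_{G-e}=\pm P_{G_1-e}P_{G_2-e'}$. A monomial of $P_{G_2-e'}$ that contributes to $\x^{\eta_1+\eta_2}$ must agree with $\eta_2$ outside the ends of $e'$. It has degree $|\eta_2|$, so its exponent is $\eta_2$. Hence $c_{G-e,\eta_1+\eta_2}=\pm c_{G_1-e,\eta_1}c_{G_2-e',\eta_2}\ne0$, and $\eta_1+\eta_2$ is nice.

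\bigskip
\noindent{\bf Case 2 (The boundary cycle has no chord.)}
Let $v\ne v_2$ be the other neighbour of $v_1$ on the boundary cycle, and let $w\neq v_1$ be the other neighbour of $v$ on that cycle. The remaining neighbours of $v$ form a set $U$ of interior vertices. They lie on the boundary of the near-triangulation $G'=G-v$. Let $\eta'$ be nice for $(G',e)$, and put
$$\eta=\eta'+\one_U+2\cdot\one_v,\qquad x_U=\prod_{u\in U}x_u.$$
We only consider monomials free of $x_{v_1}$ and $x_{v_2}$, so we set these two variables to $0$. Then $P_{G-e}=\pm S\,P_{G'-e}$, where
$$S=x_v(x_w-x_v)\prod_{u\in U}(x_u-x_v).$$

If $w=v_2$, then the coefficient of $x_v^2$ in $S$ is $-x_U$, and $\eta$ is nice. Assume $w\ne v_2$. The coefficient of $x_v$ in $S$ is $x_wx_U$, and the coefficient of $x_v^2$ is $-x_U-\sum_{u\in U}x_wx_U/x_u$. For $u\in U$, let $\tau_u=\eta'-\one_w+\one_u$.

\bigskip
\noindent{\bf Subcase 2(i) ($c_{G'-e,\tau_u}\ne0$ for some $u\in U$.)}
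The exponent $\tau_u+\one_w+\one_U+\one_v$ has coefficient $\pm c_{G'-e,\tau_u}\neq0$ in $P_{G-e}$. It equals $\eta'(w)$ at $w$, and it is at most $4$ on $U$. So it is nice.

\bigskip
\noindent{\bf Subcase 2(ii) ($c_{G'-e,\tau_u}=0$ for all $u\in U$.)}
Then
$$c_{G-e,\eta}=\pm\Big(c_{G'-e,\eta'}+\sum_{u\in U}c_{G'-e,\tau_u}\Big)\ne0,$$
and $\eta$ is nice.
\end{proof}

\noindent{\bf Proof of Theorem \ref{ext}.}
Let $T=v_1v_2v_3$. We first extend this sequence to an order $v_1<v_2<\cdots<v_n$ of $V(G)$ in which each $v_i$ with $i\ge3$ forms a triangle with two earlier vertices. Assume a proper subset $W\supseteq V(T)$ of $V(G)$ has been ordered. Some faces have all their vertices in $W$, for instance the outer face, and some do not. As the dual graph is connected, a face of the first kind shares an edge with a face of the second kind. The third vertex of the latter face lies outside $W$ and can be placed next.

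Let $\theta$ be the exponent given by Lemma \ref{nice} for the edge $e=v_1v_2$. Since $P_G=(x_{v_2}-x_{v_1})P_{G-e}$ and $\theta(v_1)=0$, the monomial with exponent $\theta+\one_{v_2}$ is non-vanishing in $P_G$. It is $5$-small, and its exponents at $v_1,v_2,v_3$ are $0$, $1$ and at most $2$.

Thus $P_G$ has a $5$-minimum monomial $\x^\eta$. By Lemma \ref{exchange} and the choice of the order, $\eta(v_2)\ge1$ and $\eta(v_i)\ge2$ for all $i\ge3$. Comparing $\eta$ with $\theta+\one_{v_2}$, we obtain
$$\eta(v_1)=0,\qquad\eta(v_2)=1,\qquad\eta(v_3)=2,\qquad \eta(v_i)\in\{2,3,4\}\quad\text{for }i\ge4.$$

Let $Q$ be obtained from $P_{G-E(T)}$ by setting $x_{v_1}=x_{v_2}=x_{v_3}=0$. Every edge outside $T$ has an end outside $T$, so $Q$ is a non-zero homogeneous polynomial of degree $3(n-3)$ in $x_{v_4},\ldots,x_{v_n}$. We have $P_G=P_T\,P_{G-E(T)}$, where $P_T$ is homogeneous of degree $3$ and contains $x_{v_2}x_{v_3}^2$ with coefficient $1$. Hence, for each monomial $\mu$ in $x_{v_4},\ldots,x_{v_n}$, the coefficient of $x_{v_2}x_{v_3}^2\mu$ in $P_G$ equals the coefficient of $\mu$ in $Q$. It follows that $\prod_{i\ge4}x_{v_i}^{\eta(v_i)}$ is the $5$-minimum monomial of $Q$.

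Let $\phi$ be an $(L,s)$-colouring of $T$. Let $f$ be obtained from
$$\prod_{uv\in E(G)\setminus E(T),\ u<v}\big(x_v-x_u-s(u,v)\big)$$
by substituting $x_{v_i}=\phi(v_i)$ for $i=1,2,3$. The extensions of $\phi$ are precisely the points of $\prod_{i\ge4}L(v_i)$ at which $f$ is non-zero. The homogeneous part of $f$ of highest degree is $Q$. By Lemma \ref{count}, there are at least $\prod_{i\ge4}(5-\eta(v_i))$ extensions.

The $n-3$ numbers $\eta(v_4),\ldots,\eta(v_n)$ lie in $\{2,3,4\}$ and have sum $3(n-3)$. So the values $2$ and $4$ occur equally often, say $t$ times each. Therefore
$$\prod_{i\ge4}(5-\eta(v_i))=3^t\,2^{\,n-3-2t}\ge3^{(n-3)/2}.$$
This proves Theorem \ref{ext}, and with it Theorem \ref{main}.\qed

\section{Some remarks}

Since Theorem \ref{ext} allows a precoloured triangle, it passes to clique-sums. We use Wagner's theorem \cite{W}: every edge-maximal $K_5$-minor-free graph with at least four vertices can be built from plane triangulations and one particular cubic graph $V_8$ by repeatedly pasting two graphs along an edge or a triangle.

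\begin{corollary}\label{minor}
Assume $G$ is a $K_5$-minor-free graph with $n$ vertices, $L$ is a $5$-list assignment and $s$ is a shift. If $K$ is a clique of $G$ with two or three vertices, then each $(L,s)$-colouring of $K$ has at least $3^{(n-|K|)/2}$ extensions to $G$. In particular, $G$ has more than $3^{n/2}$ $(L,s)$-colourings.
\end{corollary}

\begin{proof}
We may assume $G$ is edge-maximal, and we use induction on $n$. Assume first that $G$ is a triangulation. If $K$ is a triangle, apply Theorem \ref{ext} to the two sides of $K$. If $K$ is an edge, first colour the third vertex of an incident face, in at least $3$ ways. If $G=V_8$, colour greedily; each vertex has at least $2$ choices. If $G$ is obtained by pasting $G_1$ and $G_2$ along a clique $K'$, we may assume $K\subseteq G_1$. Extend the colouring from $K$ to $G_1$, then from $K'$ to $G_2$, and multiply the two bounds. For the last statement, the case $n=1$ is trivial, and an edge has at least $20$ colourings.
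\end{proof}

Next we consider planar graphs of girth at least $5$ and lists of size $3$. Thomassen \cite{T07b} proved that there are at least $2^{n/10000}$ colourings, and the Alon--F\"uredi method used in \cite{BGGSZ} gives $3^{n/6}$. The case $c=1$ of Lemma \ref{exchange} gives a general bound which improves this.

\begin{theorem}\label{three}
Assume $G$ is a connected graph with $n$ vertices and $m$ edges, and $P_G$ has a $3$-small non-vanishing monomial over $\F$. Then $G$ has at least $3\cdot2^{2(n-1)-m}$ $(L,s)$-colourings for every $3$-list assignment $L$ and every shift $s$.
\end{theorem}

\begin{proof}
Order the vertices so that each vertex except the first one, $v_1$, has an earlier neighbour. Let $\x^\eta$ be the $3$-minimum monomial of $P_G$, and let $a=\eta(v_1)$. By Lemma \ref{exchange}, each $v\ne v_1$ has $\eta(v)\in\{1,2\}$, so that $3-\eta(v)=2^{2-\eta(v)}$. Apply Lemma \ref{count} to $\prod_{uv\in E(G),\,u<v}(x_v-x_u-s(u,v))$. As $|\eta|=m$, there are at least $(3-a)\,2^{2(n-1)-(m-a)}$ colourings. Finally, $(3-a)2^a\ge3$ for $a\in\{0,1,2\}$.
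\end{proof}

The bound is attained, with equal lists and $s=0$, by every tree. It is still attained if we repeatedly add a vertex adjacent to both ends of an edge.

\begin{corollary}\label{girth}
A planar graph with $n$ vertices and girth at least $5$ has more than $2^{n/3}$ $(L,s)$-colourings for every $3$-list assignment $L$ and every shift $s$.
\end{corollary}

\begin{proof}
We may assume that the graph $G$ is connected. Han, Wang, Wu, Zhou and Zhu \cite{HWWZZ} proved that $G$ is \emph{weakly $2$-degenerate} (see also \cite{DS}). This notion, due to Bernshteyn and Lee \cite{BeLe}, means the following. Start with $g(v)=2$ for all $v$. Then all vertices can be deleted one at a time, with $g$ remaining non-negative, under this rule: when $u$ is deleted, $g$ decreases by $1$ at each remaining neighbour of $u$, except that one neighbour $w$ with $g(w)<g(u)$ may be spared.

We check that at every stage the remaining graph $H$ has a non-vanishing monomial $\x^\eta$ with $\eta\le g$. (For related implications see \cite{ZZZ}; we claim no novelty for this step.) We argue backwards from the empty graph. Assume $u$ is deleted next, and take the monomial already found for $H-u$. Multiply it by the variables of the neighbours of $u$ that are not spared, and call the result $\x^\eta$. Then $\eta\le g$ and $\eta(u)=0$. If no neighbour is spared, then $\x^\eta$ is non-vanishing in $P_H$.

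If $w$ is spared, then $\x^\eta$ is non-vanishing in $P_{H-uw}$. Take the largest $i\ge0$ such that $\eta_i=\eta+i(\one_u-\one_w)$ has a non-zero coefficient in $P_{H-uw}$. Then
$$c_{H,\eta_i+\one_u}=\pm\big(c_{H-uw,\eta_i}-c_{H-uw,\eta_{i+1}}\big)\ne0,$$
and $i+1\le\eta(w)+1\le g(w)+1\le g(u)$, as required.

So Theorem \ref{three} applies to $G$. If $G$ is a tree, it gives $3\cdot2^{n-1}$ colourings. Otherwise Euler's formula gives $m\le5(n-2)/3$, and there are at least $3\cdot2^{(n+4)/3}$ colourings.
\end{proof}

We end with two examples which show what a full answer to Question \ref{q1} must overcome. First, the bound $3^{n/2}$ rests on three facts only: the graph has $3n-6$ edges, it has a $5$-small non-vanishing monomial, and each vertex after the second forms a triangle with two earlier ones. These facts give no larger base. Start from $K_5$, add $t\ge1$ vertices each adjacent to two of its vertices, and add $t-1$ vertices each adjacent to four of its vertices. The resulting graph is $4$-degenerate and has all three properties. It has $n=2t+4$ vertices and exactly $120\cdot3^{(n-4)/2}$ proper $5$-colourings.

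Second, Theorem \ref{ext} is false with $2^{n-3}$ in place of $3^{(n-3)/2}$. Colour the outer triangle of the octahedron with $1,2,3$, and give the list $\{i,j,4,5,6\}$ to the inner vertex that sees the colours $i$ and $j$. There are only $6<2^3$ extensions. Pasting many copies along the outer triangle gives $K_5$-minor-free graphs with exactly $6^{(n-3)/3}$ extensions. Hence the best possible base for precoloured triangles in Corollary \ref{minor} lies between $\sqrt3=1.732\ldots$ and $6^{1/3}=1.817\ldots$. A positive answer to Question \ref{q1} cannot be obtained by bounding the number of extensions of each colouring of a triangle by $2^{n-3}$ from below.

\end{document}
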